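# Parallel decomposition of regular languages is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shuffle decomposition problem asks whether a given regular language is the interleaving of two nontrivial languages. Its decidability has been open since at least 2001. We prove that, over every alphabet with at least two letters, it is $\Sigma^0_2$-complete. It is $\Sigma^0_1$-complete if the factors must be regular. Some regular languages decompose, but never into two decidable languages. We transfer both classifications to Hayes's model of generalised rely-guarantee concurrency, with a single shared Boolean variable.

## 1. Introduction

Hayes [10] generalises rely and guarantee conditions from relations to processes. His rely quotient $c/\!\!/i$ is the weakest command that implements $c$ when run in parallel with $i$. His central law is

$$c\Cap d\ \sqsubseteq\ \big(j\Cap(c/\!\!/i)\big)\parallel\big(i\Cap(d/\!\!/j)\big).\tag{1}$$

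The law splits a specification into two parallel components, once the interference processes $i$ and $j$ are supplied. Can one decide whether a finite-state specification has a nontrivial split that loses no behaviour? If it has one, can the components be chosen finite-state?

For languages, this is a well-known open problem. Write $u\parallel v$ for the set of interleavings, or *shuffles*, of two words, and extend this to languages by union. A *decomposition* of a nonempty language $L$ is an equation

$$L=X\parallel Y\qquad\text{with }X\ne\{\varepsilon\},\ Y\neq\{\varepsilon\}.$$

If there is none, we call $L$ *prime*. The **shuffle decomposition problem** asks whether the language of a given finite automaton has a decomposition.

### Previous results

Câmpeanu, Salomaa and Vágvölgyi [4] proved the problem decidable for commutative regular languages and for locally testable languages, and undecidable for context-free languages. The regular case was left open. Eremondi, Ibarra and McQuillan [9] describe it as long-standing, and their accompanying talk records that the version with regular factors is also open. I know of no earlier solution to either version.

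Decidability is known when one regular factor $Y$ is given [11, 12]. Indeed, the quotient

$$L/\!\!/Y=\{x: x\parallel Y\subseteq L\}$$

is effectively regular, and $L=X\parallel Y$ implies $L=(L/\!\!/Y)\parallel Y$. Domaratzki and Salomaa [7] proved decidability for regular schedules with boundedly many context switches. Decomposition into single words is studied in [2, 3]. For concatenation, the maximal factors of a regular language are regular and finite in number [5].

### New results

**Theorem 1.** *Fix an alphabet with at least two letters.*

*(a) Whether a regular language has a decomposition is $\Sigma^0_2$-complete.*

*(b) Whether it has a decomposition into two regular languages is $\Sigma^0_1$-complete. Hardness holds under the promise that the input either is prime or decomposes into a regular and a finite language.*

*(c) Some regular language has a decomposition, but none into two decidable languages.*

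By (b), the problem is undecidable for every class of permitted factors that contains the regular languages. Two letters are optimal, since unary languages are commutative.

**Theorem 2.** *Over four letters, the problem is $\Sigma^0_2$-complete even for star-free languages. An explicit star-free language, given in Section 3, is prime if and only if the Collatz conjecture holds.*

Theorem 8 transfers parts (a) and (b) of Theorem 1 to Hayes's trace model. It also shows that finite-state components do not always suffice there.

The proofs encode an infinite graph in $L$. Certain words represent vertices and cannot be split between the factors. Words omitted from $L$ force adjacent vertices into the same factor. The main difficulty is that the factors are arbitrary languages, which need not respect any encoding. We omit further words so that any nonempty word in the relevant factor forces a vertex word into it.

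Section 3 is a short, complete proof of undecidability. Section 4 obtains two letters.

## 2. Upper bounds and linear graphs

**Lemma 3.** *A language $L\subseteq\Sigma^*$ has a decomposition if and only if there are nonempty words $u,v$ with the following property. For every $\ell\ge\max(|u|,|v|)$ there are $X,Y\subseteq\Sigma^{\le\ell}$ such that $u\in X$, $v\in Y$, and $X\parallel Y$ agrees with $L$ on $\Sigma^{\le\ell}$.*

*Proof.* The words of $X\parallel Y$ of length at most $\ell$ depend only on the words of $X$ and $Y$ of length at most $\ell$. For fixed $u,v$, the finite solutions therefore form a finitely branching tree under truncation. Its infinite branches are the decompositions with $u\in X$ and $v\in Y$. Apply König's lemma. ∎

Thus the problem is in $\Sigma^0_2$. The version with regular factors is in $\Sigma^0_1$, since one can enumerate pairs of automata and test equality.

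A *linear graph* is an undirected graph on $\mathbb N=\{0,1,\dots\}$ whose edges form finitely many families

$$\{pk+e,\ qk+f\}\qquad(k\in\mathbb N).$$

Here $p,q,e,f\in\mathbb N$, and $p,q$ are both positive or both zero. The last condition is harmless. A family with $p>0=q$ can be replaced by the family $\{pk+e,\,pk+e+p\}$ and the edge $\{e,f\}$, without changing the components.

An *island* is a nonempty union of connected components that does not contain $0$. A graph has an island exactly when it is disconnected.

**Lemma 4.**

*(a) Whether a linear graph has an island is $\Sigma^0_2$-hard.*

*(b) From a counter machine $Z$ one can compute a linear graph that has a finite island if $Z$ halts from zero counters, and is connected otherwise.*

*(c) Some linear graph has an island, but no decidable island.*

The coding below is due to Minsky [14] and Conway [6]. Part (a) is essentially the theorem of Kurtz and Simon [13]; see also [8].

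*Proof.* Take a deterministic counter program. Assign distinct primes $\pi_l$ to its lines and $\kappa_i$ to its counters. For $c\ge1$ coprime to all these primes, the *$c$-code* of the configuration $(l,n_1,n_2,\dots)$ is $c\,\pi_l\prod\kappa_i^{n_i}$.

Let $g$ send the $c$-code of a non-halting configuration to the $c$-code of its successor, and every other number to $0$. On each residue class modulo $\prod\pi_l^2\prod\kappa_i$, the map $g$ is multiplication by a nonnegative rational. The edges $\{x,g(x)\}$ therefore give a linear graph. Two vertices are connected exactly when their forward $g$-orbits meet.

For (a) and (c), let $\approx$ be a computably enumerable equivalence relation on $\mathbb N$. Let $F(n,t)$ be the least number equivalent to $n$ under the equivalence generated by the pairs enumerated within $t$ steps. This function is primitive recursive. Use the program

$$\textbf{while } n\ne0\ \textbf{ do }\ (n,t):=(F(n,t),\,t+1).$$

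Implement the body with bounded loops, each with a private loop counter, and clear all auxiliary counters at the start and end of the body. By induction on nesting depth, the body terminates from every internal configuration. So every non-halting configuration reaches the while test.

From there, the value of $n$ at the test stays in its $\approx$-class and eventually equals the minimum of that class. Hence, apart from the component of $0$, there is exactly one component for each pair consisting of a value of $c$ and a class not containing $0$.

(a) Given a computably enumerable set $V$, let $\approx$ identify the elements of $\{0\}\cup\{k+1:k\in V\}$ and nothing else. There is an island exactly when $V\ne\mathbb N$, which is a $\Sigma^0_2$-complete condition.

(c) Let $\approx$ be provable equivalence of sentences of Peano arithmetic. Islands exist. A decidable island would give, for a suitable $c$, a decidable nonempty proper set of sentences closed under $\approx$. Choose $\varphi$ in that set and $\psi$ outside it. Testing membership of $(\theta\wedge\varphi)\vee(\neg\theta\wedge\psi)$ would computably separate the provable sentences $\theta$ from the refutable ones. These two sets are recursively inseparable.

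(b) Add two counters, *fuel* and *spent*, and simulate $Z$ by moving tokens. Before each simulated instruction, move a token from fuel to spent. An increment takes its token from fuel, and a decrement puts its token in spent. Halt if fuel is needed and none remains. If $Z$ halts, move all tokens back to fuel and restart.

From any configuration, this program eventually halts or restarts with all tokens in fuel. If $Z$ does not halt, it follows that every configuration leads to a halt, and the graph is connected.

If $Z$ halts, a start with enough fuel returns to itself. The total number of tokens, including one in transit, is invariant. The component of the $1$-code of this configuration is therefore a finite island. ∎

## 3. Four letters: proof of Theorem 2

Let $\Gamma=\{a,b\}$, and let $t$ and $\#$ be two further letters. For $K\subseteq\{a,b,t\}^*$, let $K_i\subseteq\Gamma^*$ consist of the words of $K$ with exactly $i$ letters $t$, with those letters erased. Then

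$$(X\parallel Y)_k=\bigcup_{i+j=k}X_i\parallel Y_j.$$

Conversely, write $\langle K_0,K_1,\dots\rangle=\bigcup_iK_i\parallel t^i$. Languages of this form multiply like power series in $t$.

Given a linear graph $G$, put

$$R=(ab)^+\ \cup\bigcup_{\text{families}}a^{e+1}b^{f+1}(a^pb^q)^*,\qquad T=abab(ab)^*,$$

and define

$$\begin{aligned}
P&=\langle\,\{\varepsilon\},\ a^+\cup b^+,\ \Gamma^*\setminus R,\ \Gamma^*,\ \Gamma^*,\ \dots\rangle,\\
Q&=\langle\,\Gamma^*,\ \Gamma^*\setminus\{a\},\ \Gamma^*\setminus T,\ \Gamma^*\setminus T,\ \dots\rangle,\\
L&=P\cup(Q\parallel\#).
\end{aligned}\tag{2}$$

This language is star-free. Indeed, $w^*$ is star-free for primitive $w$, and star-free languages are closed under concatenation, Boolean operations and inverse morphisms.

**Proposition 5.** *The language $L$ is prime if and only if $G$ is connected.*

*Proof.* **A decomposition gives an island.** Let $L=X\parallel Y$ be a decomposition. No word of $L$ contains two letters $\#$, so we may assume that $\#$ does not occur in $Y$. Let $U$ be the $\#$-free part of $X$, and let $V$ be the rest of $X$ with $\#$ erased. Then $U\parallel Y=P$ and $V\parallel Y=Q$. Hence $U_0=Y_0=\{\varepsilon\}$, $V_0=\Gamma^*$, and

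$$U_1\cup Y_1=a^+\cup b^+,\qquad (U_1\parallel Y_1)\cap R=\varnothing,\qquad V_1\cup(\Gamma^*\parallel Y_1)=\Gamma^*\setminus\{a\}.\tag{3}$$

Since $Y\neq\{\varepsilon\}$, some $Y_i$ with $i\ge1$ contains a word $z$. Every word over $\Gamma$ is a subsequence of all sufficiently long words of $T$. So there is a word $x\ne a$ such that $x\parallel z$ meets $T$. As $Q_{i+1}$ avoids $T$, we have $x\notin V_1$. The last equation of (3) now gives $Y_1\ne\varnothing$. It also gives $a\notin Y_1$.

Suppose $R$ has a word with $m$ letters $a$ and $n$ letters $b$. The first two equations of (3) show that $a^m\in Y_1$ if and only if $b^n\in Y_1$. This applies when $m=n\ge1$, and when $(m,n)=(pk+e+1,\,qk+f+1)$. Thus $\{n:a^{n+1}\in Y_1\}$ is an island.

**An island gives a decomposition.** Let $S$ be an island, and put

$$C=\{a^{n+1},b^{n+1}:n\in S\},\qquad Y=\langle\{\varepsilon\},C,\varnothing,\varnothing,\dots\rangle.$$

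Every word of $R$ contains both letters, and no edge leaves $S$. Hence $(P_1\setminus C)\parallel C$ avoids $R$. It follows that $U\parallel Y=P$ for $U=\langle P_0,P_1\setminus C,P_2,P_3,\dots\rangle$.

Put $V_i=\{x\in Q_i:x\parallel C\subseteq Q_{i+1}\}$ and $V=\langle V_0,V_1,\dots\rangle$. Then $V\parallel Y\subseteq Q$. Words of $C$ have length at least two, so $V_0=Q_0$. Moreover, a word outside $T$ with equally many $a$'s and $b$'s lies in every $V_i$.

Let $x\in Q_i\setminus V_i$, so that $i\geq1$. We show that $x\in V_{i-1}\parallel C$. The word $x$ arises from some $(ab)^k$ by deleting a word of $C$. Reversing words and exchanging letters if necessary, assume that this word is $a^m$, where $2\le m\le k$. Since $b^m\in C$, it suffices to delete $m$ letters $b$ from $x$ so that the result lies outside $T$.

If $k-m\le1$, any choice works. Otherwise, each of the $k-m$ letters $a$ in $x$ is followed by a nonempty run of $b$'s. The shortest such run has length at most $k/(k-m)\le1+m/2\le m$. Delete that run, and further $b$'s as needed. The result has an $a$ not immediately followed by $b$, so it lies outside $T$.

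Therefore $V\parallel Y=Q$, and $L=\big(U\cup(V\parallel\#)\big)\parallel Y$ is a decomposition. ∎

Lemmas 3 and 4(a) give the first statement of Theorem 2. For the second, use (2) with

$$R=(ab)^+\cup(a^2b)^+\cup ab^2(a^2b^3)^*.$$

If vertex $n$ stands for the integer $n+1$, the edges are $\{2k,k\}$ for $k\geq1$ and $\{2k+1,3k+2\}$ for $k\geq0$. This graph is connected exactly when the Collatz conjecture holds. ∎

## 4. Two letters: proof of Theorem 1

Coding letters by blocks does not commute with shuffle, so a separate construction is needed.

**Proposition 6.** *From a linear graph $G$ one can compute a regular language $L\subseteq\{a,b\}^*$ such that:*

*(i) every island $S$ gives a decomposition $L=X\parallel Y$, with $Y$ finite if $S$ is finite;*

*(ii) every decomposition gives an island that is decidable relative to one of the factors.*

Theorem 1 follows from this proposition, Lemma 4 and the upper bounds in Section 2. For part (b), replace $X$ by the regular language $L/\!\!/Y$. Enlarging the alphabet creates no new decompositions.

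### 4.1 Subdividing the edges

We replace each edge of $G$ by a path of bounded moves. The new graph $G'$ has finitely many disjoint *types* of vertices.

Type 1 consists of the numbers $n\in\mathbb N$, with $\operatorname{size}(n)=n$. Each edge family contributes three types of pairs, with $\operatorname{size}(m,n)=m+n$:

$$\mathit{start}:(pk+e,\,f),\qquad \mathit{middle}:(pk+e,\,qk'+f),\qquad \mathit{end}:(e,\,qk'+f)\qquad(k,k'\in\mathbb N).$$

Edges are specified by rules. A rule joins a vertex $v$ of type $\tau$ to a vertex $v'$ of type $\tau'$ under one of two conditions.

- A *size rule* $(\tau,\tau';\delta)$ requires $\operatorname{size}(v)-\operatorname{size}(v')=\delta$. We use $(1,1;0)$ and, for each family, $(\mathit{start},1;f)$ and $(\mathit{end},1;e)$.
- A *shift rule* $(\tau,\tau';\delta_1,\delta_2)$ requires $v-v'=(\delta_1,\delta_2)$; we put $\delta=\delta_1+\delta_2$. We use $(\tau,\tau;0,0)$ for each pair type. For each family we also use $(\mathit{start},\mathit{middle};0,0)$, $(\mathit{end},\mathit{middle};0,0)$ and $(\mathit{middle},\mathit{middle};p,-q)$.

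Each rule is a partial bijection, and every vertex has a loop. Apart from added loops, $G'$ is a subdivision of $G$, with edges counted separately for each family. The $k$-th edge of a family becomes a path through a start vertex, the middle vertices $(pi+e,\,q(k-i)+f)$ for $i=k,\dots,0$, and an end vertex. Every size on this path is at least the smaller endpoint.

Consequently, each island of $G'$ restricts to an island of $G$. Conversely, each island $S$ of $G$ extends to an island $S'$ of $G'$. The set $S'$ is finite if $S$ is, and all its vertices have size at least $\min S$.

### 4.2 The language

Number the types $1,\dots,\vartheta$. If there are $\rho$ rules, label them $j=\rho+1,\dots,2\rho$. Let the integer $\Delta$ bound the absolute values of all $\delta,\delta_1,\delta_2$, and set

$$N=4\rho+1,\qquad M=N(\vartheta+1),\qquad D=M(2\Delta+1),\qquad r=6D.$$

Congruences are modulo $M$ unless stated otherwise. The *balance* of a word is $\operatorname{bal}(w)=|w|_a-|w|_b$.

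**Vertex words.** For a vertex $v$ of type $\tau$, let

$$\lambda(v)=2r+N\tau+M\operatorname{size}(v).$$

If $v$ is a number, $A_v$ consists of all words with $\lambda(v)$ letters $a$ and $r$ letters $b$. If $v=(m,n)$, then $A_v$ contains just one word with these letter counts:

$$A_v=\{a^{r+N\tau+Mm}\,b^r\,a^{r+Mn}\}.$$

Obtain $B_v$ from $A_v$ by exchanging $a$ and $b$. These finite sets are pairwise disjoint, and their union $W$ is regular. A word of $W$ has one letter count equal to $r\equiv0$ and the other greater than $2r$. Both counts are multiples of $N$. Put

$$L_0=\{\varepsilon\}\ \cup\ \big(W\setminus(A_0\cup B_0)\big)\ \cup\ \{w:\ N\text{ divides }|w|_a,\ \ |w|_a\ge2r,\ \ |w|_b\ge2r\}.$$

Every nonempty word of $L_0$ has at least $r$ copies of each letter. Hence $L_0\parallel L_0=L_0$.

**Edge words.** Fix a rule $j$, with types $\tau,\tau'$. The following quantities depend on $j$:

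$$s=(ab)^j,\qquad \beta=N(\tau-\tau')+M\delta,\qquad \eta_a=j+N\tau,\qquad \eta_b=j+N\tau',$$

$$C_a=2D+\beta,\qquad C_b=2D.$$

We have $|\beta|\le D$, so $j<C_a,C_b\le3D<r$. Neither $\eta_a$ nor $\eta_b$ is congruent to $j$.

Write $[k]=a^k$ for $k\ge0$ and $[k]=b^{-k}$ for $k<0$. Let $H_j$ consist of the words $h$ with

$$\operatorname{bal}(h)=\beta,\qquad |h|_a\equiv\eta_a,\qquad |h|_b\equiv\eta_b\tag{4}$$

that have the following shape.

- For a size rule, $h$ begins with $ab$ or $ba$, and all its prefixes have balance in $[-3r,3r]$.
- For a shift rule, $h\in w_1(ab)^*w_2$, where $w_1=[N(\tau-\tau')+M\delta_1]$ and $w_2=[M\delta_2]$.

Prefix balances are bounded in both cases, so $H_j$ is regular.

**Thin words.** Call $w$ *thin* for rule $j$ if at least one of these conditions holds:

- $|w|_a\le C_a$ or $|w|_b\le C_b$;
- $|w|_a\le C_a+r$ and $|w|_b\equiv\eta_b$;
- $|w|_b\le C_b+r$ and $|w|_a\equiv\eta_a$.

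Let $E_j$ be the set of thin words outside $s\parallel(W\cup\{\varepsilon\})$. Finally, define

$$L_j=\{w:|w|_a\equiv j\ (\mathrm{mod}\ N)\}\setminus(H_j\cup E_j),\qquad L=L_0\cup\bigcup_jL_j.$$

The language $L$ is effectively regular. Its parts are distinguished by $|w|_a$ modulo $N$. In particular, $L$ avoids every $H_j$.

A word of $s\parallel(W\cup\{\varepsilon\})$ has a letter count congruent to $j$, so it is not in $H_j$. Thus

$$s\parallel(W\cup\{\varepsilon\})\subseteq L_j.\tag{5}$$

Every thin word of $L_j$ lies in $s\parallel(W\cup\{\varepsilon\})$, and $C_a,C_b<r$. Thus

$$\text{if }x\in L_j,\text{ and }|x|_a\le C_a\text{ or }|x|_b\le C_b,\text{ then }x=s.\tag{6}$$

**Lemma 7.** *Let $u\in A_v$ and $u'\in B_{v'}$. Then $s\parallel u\parallel u'$ meets $H_j$ if and only if rule $j$ joins $v$ to $v'$.*

*Proof.* Every such shuffle has $j+r+\lambda(v)$ letters $a$ and $j+r+\lambda(v')$ letters $b$. So (4) holds exactly when $v,v'$ have types $\tau,\tau'$ and $\operatorname{size}(v)-\operatorname{size}(v')=\delta$. Assume this from now on.

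For a size rule, we need only exhibit a shuffle of the right shape. Write $s$, then take letters alternately from $u$ and $u'$, and finish with the $|\beta|$ letters left over. After $i$ letters of each, the contribution of $u$ to the balance lies in $[i-2r,i]$, and that of $u'$ lies in $[-i,-i+2r]$. All prefix balances therefore have absolute value at most $2r+D+1\le3r$.

For a shift rule, write $u=a^mb^ra^n$ and $u'=b^{m'}a^rb^{n'}$. The rule joins $v$ to $v'$ exactly when

$$m-m'=\operatorname{bal}(w_1)\qquad\text{and}\qquad n-n'=\operatorname{bal}(w_2).$$

If so, the required shuffle is $w_1(ab)^kw_2$ with $k=\min(m,m')+r+j+\min(n,n')$.

Conversely, fix a way of writing $h=w_1(ab)^kw_2$ as a shuffle of $s,u,u'$. Consider the two prefixes of $h$ that end where the first and second blocks of $u$ end. Since $m,n\ge r>|w_1|,|w_2|$, both end within $(ab)^k$. So both have balance $\operatorname{bal}(w_1)$ or $\operatorname{bal}(w_1)+1$.

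The word $s$ contributes $0$ or $1$ to each of these balances. If $u'$ contributes $e_1$ and $e_2$, then

$$|m+e_1-\operatorname{bal}(w_1)|\le1,\qquad |m-r+e_2-\operatorname{bal}(w_1)|\le1.$$

Thus $e_2-e_1\ge r-2>0$, so a letter of the middle block of $u'$ occurs between the ends of the two prefixes. This gives $e_1\ge-m'$ and $e_2\le-m'+r$. Hence $-m'\le e_1\le-m'+2$, and

$$|m-m'-\operatorname{bal}(w_1)|\le3.$$

The left side is a multiple of $M>3$, so it is zero. The total balance then gives $n-n'=\operatorname{bal}(w_2)$. ∎

### 4.3 An island gives a decomposition

Let $S$ be an island of $G$, with extension $S'$. Put

$$Y=\{\varepsilon\}\cup\bigcup_{v\in S'}(A_v\cup B_v),\qquad X_j=L_j/\!\!/Y,\qquad X=L_0\cup\bigcup_jX_j.$$

Since $\varepsilon\in Y\subseteq L_0$, we have $L_0\parallel Y=L_0$. Also $X_j\parallel Y\subseteq L_j$. It remains to prove that $L_j\subseteq X_j\parallel Y$. The argument is symmetric in $a$ and $b$, with $\beta$ replaced by $-\beta$.

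First, $L_j\parallel W$ avoids $E_j$. Indeed, let $h\in x\parallel y$ be thin, with $x\in L_j$ and $y\in W$. By symmetry, assume $|h|_a\le C_a+r$. Then $|x|_a\le C_a$, so $x=s$ by (6). Hence $h\notin E_j$.

So a word $x\in L_j$ lies in $X_j$ exactly when $x\parallel Y$ avoids $H_j$. Inserting a word of $Y$ preserves at least one letter count modulo $M$. Therefore

$$x\in L_j,\quad |x|_a\not\equiv\eta_a,\quad |x|_b\not\equiv\eta_b\quad\Longrightarrow\quad x\in X_j.\tag{7}$$

In particular, $s\in X_j$.

Now let $x\in L_j\setminus X_j$. Choose $y\in Y$ and $h\in(x\parallel y)\cap H_j$. Then $y\neq\varepsilon$, and by symmetry we may assume $y\in A_v$ with $v\in S'$. Thus $|x|_b=|h|_b-r\equiv\eta_b$.

*Case 1: $|x|_a\le C_a+r$.* Then $x$ is thin, so $x\in s\parallel y'$ for some $y'\in W\cup\{\varepsilon\}$. Since $|x|_b\not\equiv j$, the word $y'$ belongs to some $B_{v'}$. By Lemma 7, $v'$ is adjacent to $v$. Hence $y'\in Y$ and $x\in X_j\parallel Y$.

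*Case 2: $|x|_a>C_a+r$.* Let $n=\min S$. It has the smallest size in $S'$ and has type 1, so $\lambda(n)\le\lambda(v)$. Consequently

$$|x|_b-\lambda(n)\ \ge\ |h|_b-r-\lambda(v)\ =\ |x|_a-r-\beta\ >\ C_a-\beta=C_b.$$

Delete any $r$ letters $a$ and any $\lambda(n)$ letters $b$ from $x$. The deleted letters form a word of $B_n\subseteq Y$. The remaining word $x'$ satisfies

$$|x'|_a>C_a,\qquad |x'|_b>C_b,\qquad |x'|_a\equiv\eta_a-\lambda(v)\not\equiv\eta_a,\qquad |x'|_b\equiv\eta_b-\lambda(n)\not\equiv\eta_b.$$

It is therefore neither thin nor in $H_j$. Its number of $a$'s is still $j$ modulo $N$, so $x'\in L_j$. By (7), $x'\in X_j$. Again $x\in X_j\parallel Y$.

Neither $X$ nor $Y$ equals $\{\varepsilon\}$. This proves Proposition 6(i).

### 4.4 A decomposition gives an island

Let $L=X\parallel Y$ be a decomposition. Since $\varepsilon\in L$, both factors contain $\varepsilon$, so both are subsets of $L$.

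The sum of two rule labels lies in $[2\rho+2,4\rho]$. Modulo $N$, it is neither zero nor a rule label. Hence one factor lies in $L_0$, and we may assume $Y\subseteq L_0$.

We use the following observation twice.

> $(*)$ If $x\in L_j$ and $x\parallel Y$ meets $H_j$, then $x\in x'\parallel y'$ for some $x'\in L_j$ and some nonempty $y'\in Y$.

Indeed, such an $x$ belongs to $X\parallel Y$ but cannot belong to $X$. Deleting a word of $Y$ preserves the number of $a$'s modulo $N$.

**Step 1: $Y$ contains a vertex word.** Let $z$ be a shortest nonempty word of $Y$, and suppose $z\notin W$. Then $z$ has at least $2r$ copies of each letter.

Let $j$ label the size rule $(1,1;0)$, so that $\beta=0$ and $\eta_a=\eta_b=j+N$. Choose $d\in\{1,\dots,M\}$ with $|z|-d\equiv j+N$.

Let $\bar z$ be $z$ with $a$ and $b$ exchanged. Obtain $x$ from $\bar z$ by deleting $d$ copies of each letter, and then moving to the front two copies of the letter with which $z$ does *not* begin. Then $|x|=|z|-2d$.

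Form $h$ by taking letters alternately from $z$ and $x$, starting with $z$ and finishing with the last $2d$ letters of $z$. We claim that $h\in H_j$.

- Its first two letters differ.
- It has $|z|-d$ copies of each letter, so (4) holds.
- Equal-length prefixes of $z$ and $\bar z$ have opposite balances. Each of the $2d+2$ deletions and moves changes the balance of the prefix of a given length by at most two. Allowing for the final $2d$ letters, all prefix balances of $h$ have absolute value at most $6d+5\le3r$.

Also $x\in L_j$. It begins with two equal letters, so it is not in $H_j$. Both its letter counts are at least $2r-M>r+3D$, so it is not thin. Finally, $|x|_a=|h|_a-|z|_a\equiv j\pmod N$.

By $(*)$, $Y$ contains a nonempty word of length at most $|x|<|z|$. This contradicts the choice of $z$.

Thus the set

$$S'=\{v:\ Y\text{ meets }A_v\cup B_v\}$$

is nonempty. It excludes $0$, because $Y\subseteq L_0$.

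**Step 2: no edge leaves $S'$.** Suppose rule $j$ joins $v$ to $v'$, and let $y\in Y\cap A_v$. Choose any $u'\in B_{v'}$. By Lemma 7, there is $x\in s\parallel u'$ such that $x\parallel y$ meets $H_j$. By (5), $x\in L_j$.

Take $x'$ and $y'$ as in $(*)$. Since $|x|_a=j+r$ and $|y'|_a\ge r$, we have $|x'|_a\le j$. So $x'=s$ by (6).

Now $y'\in L_0$ has exactly $r$ letters $a$, and therefore belongs to some $B_{v''}$. The set $s\parallel y\parallel y'$ meets $H_j$, so Lemma 7 shows that rule $j$ joins $v$ to $v''$. The rule is a partial bijection, so $v''=v'$.

Hence $Y$ meets $B_{v'}$ if it meets $A_v$. The converse is symmetric. The loops show that $Y$ meets $A_v$ exactly when it meets $B_v$. So no edge leaves $S'$.

It follows that $S'$ restricts to an island of $G$. This island is decidable relative to $Y$, because each $A_v\cup B_v$ is finite and computable from $v$. This proves Proposition 6(ii), and hence Theorem 1. ∎

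## 5. Rely-guarantee decomposition

In Hayes's model a component sees the steps of its environment and may constrain them. Components can therefore coordinate, which shuffle factors cannot do. We show that this does not change the answer for the specifications below.

We recall the model from [10]. Let $\Sigma$ be a finite set of states with $|\Sigma|\ge2$. A trace consists of an initial state followed by program steps $\Pi(\sigma)$ and environment steps $\mathcal E(\sigma)$. It may end with termination $\checkmark$, or with an aborting step $\Pi(\bot)$ or $\mathcal E(\bot)$. Commands are prefix-closed, abort-closed sets of traces, and $c\sqsubseteq d$ means $c\supseteq d$.

Parallel composition matches traces with the same state sequence and the same termination. At each position, at most one of the two may take a program step, and the result takes a program step if either does. The resulting set is then closed under abort. The quotient $c/\!\!/i$ is the union of all $d$ with $c\sqsubseteq d\parallel i$. Weak conjunction $\Cap$ is idempotent, and it is intersection on commands without $\Pi(\bot)$.

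The *word* of a trace is the sequence of states written by its program steps. For nonempty $L\subseteq\Sigma^*$, let $[\![L]\!]$ consist of the traces without $\Pi(\bot)$ whose word is a prefix of a word of $L$, and is itself in $L$ if the trace terminates. This command performs a sequence of atomic assignments chosen from $L$, under arbitrary interference. The definitions give

$$[\![X]\!]\parallel[\![Y]\!]=[\![X\parallel Y]\!].$$

Call $c$ *active* if $c\sqsubseteq[\![\{u\}]\!]$ for some nonempty word $u$. That is, some nonempty sequence of assignments implements $c$. This is the analogue of $X\ne\{\varepsilon\}$, and it excludes $\mathbf{skip}$. Call $c$ *finite-state* if its terminating traces form a regular language.

**Theorem 8.** *For nonempty $L\subseteq\Sigma^*$, the following are equivalent.*

1. *$L$ has a decomposition.*
2. *For $c=d=[\![L]\!]$, some commands $i,j$ make law (1) an equality with both branches active.*
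3. *$[\![L]\!]=c_1\parallel c_2$ for some active commands $c_1,c_2$.*

*The equivalence also holds with regular factors in 1 and finite-state branches in 2 and 3.*

*Consequently, for regular $L$, properties 2 and 3 are $\Sigma^0_2$-complete, and their finite-state versions are $\Sigma^0_1$-complete. Some finite-state command splits into two active commands, but never into two active finite-state commands.*

*Proof.* **1 implies 2.** Given $L=X\parallel Y$, take $j=[\![X]\!]$ and $i=[\![Y]\!]$. Then $c/\!\!/i\supseteq j$.

The command $i$ contains every non-terminating trace made only of environment steps. A trace of $c/\!\!/i$ ending in $\Pi(\bot)$ would match one of these and produce a program abort in $c$. So there is no such trace, and $j\Cap(c/\!\!/i)=j$. Symmetrically, $i\Cap(c/\!\!/j)=i$. Both branches are active, and they are finite-state if $X,Y$ are regular.

**2 implies 3** is immediate.

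**3 implies 1.** Since $[\![L]\!]$ has no program abort, its terminating traces are exactly the matches of terminating traces of $c_1$ and $c_2$. Let $u,v$ witness that these commands are active, and fix an initial state.

Let $K$ be a block of environment steps that visits every state once. Let $K_\sigma$ be the same block with the step to $\sigma$ made a program step.

For $I\subseteq\{1,\dots,n\}$ and a word $w$ of length $|I|$, let $\operatorname{tr}(I,w)$ be the following terminating trace with $n$ blocks. The block at the $k$-th position of $I$ is $K_{w_k}$, and all other blocks are $K$. All these traces have the same state sequence.

Fix $\ell\ge\max(|u|,|v|)$. Colour each $I$ of size at most $\ell$ by the pair

$$\big(\{w:\operatorname{tr}(I,w)\in c_1\},\ \{w:\operatorname{tr}(I,w)\in c_2\}\big).$$

The number of colours is bounded independently of $n$. By Ramsey's theorem, for large $n$ there is an $\ell$-element set $J$ such that the colour of a subset of $J$ depends only on its size. The unions of the first and second entries of these colours are sets $X,Y\subseteq\Sigma^{\le\ell}$ with $u\in X$ and $v\in Y$.

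Let $|w|\le\ell$, and choose $I\subseteq J$ of size $|w|$. Then $w\in L$ exactly when $\operatorname{tr}(I,w)\in c_1\parallel c_2$. This holds exactly when the program steps of that trace can be divided between a trace of $c_1$ and a trace of $c_2$. By the choice of $J$, that is equivalent to $w\in X\parallel Y$. Lemma 3 now gives a decomposition.

**3 implies 1, finite-state version.** Take a morphism $\mu$ into a finite monoid that recognises the terminating step sequences of both commands from the fixed initial state. Choose $m\ge1$ such that $\mu(K^m)$ is idempotent. Define a morphism $\phi(\sigma)=K^mK_\sigma K^{2m-1}$. Omitting the initial state from the notation, put

$$X=\{w:K^m\phi(w)\checkmark\in c_1\},\qquad Y=\{w:K^m\phi(w)\checkmark\in c_2\}.$$

These languages are regular and contain $u$ and $v$ respectively.

When the program step in $\phi(\sigma)$ is given to one component, the other sees $K^{3m}$. The image of this block is $\mu(K^m)$, which is absorbed on either side by $\mu(K^m)$ and by every $\mu(\phi(\sigma'))$. So these blocks can be deleted without affecting membership.

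Thus $K^m\phi(w)\checkmark\in c_1\parallel c_2$ exactly when $w\in X\parallel Y$. Hence $L=X\parallel Y$. The remaining assertions follow from Theorem 1. ∎

**Credit for a technique.** Including almost all words in $L$, so that only selected omissions constrain the factors, was suggested by the "masking" in the NP-hardness proof for sumset recognition by Abboud, Fischer, Safier and Wallheimer [1]. No result of that paper is used.
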